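\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Bra}{\langle}
\newcommand{\Ket}{\rangle}
\newcommand{\htpi}{{\hat\pi}}
\newcommand{\htx}{{\hat x}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cB}{{\cal B}}
\newcommand{\bfA}{{\bf A}}
\newcommand{\vn}{{\vec n}}
\newcommand{\vz}{{\vec z}}
\newcommand{\vt}{{\vec t}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Between Weight and Magnetization Enumerator:\\
Exact Fractional Moments for Gallager Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We calculate rigorously the moments of order $0<\rho\le1$ of the number of
noise vectors that compete with the true one when a Gallager code is used on
the binary symmetric channel. For all fixed degrees and all noise levels, their
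growth rate is given by a replica symmetric variational formula. The weight
enumerator calculation is the case $\rho=1$, and the quenched magnetization
enumerator at the magnetization of the true noise is the slope at $\rho=0$.
Between these ends only bounds and replica predictions were available. The
formula gives a family of critical noise levels joining the two known ones. It
also gives the exact guessing exponent of the ensemble, and exact error
exponents for large lists and for codes with additional dense checks. The main
tool is a pinning lemma that holds when the disorder is reweighted by a power
of the partition function.
\end{abstract}

\section{Introduction}

Information theory (IT) and statistical physics (SP) assess low density parity
check codes by averaging the same count in different ways. In IT one averages
the number of competing noise vectors, which leads to the weight
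enumerator~\cite{Aji}. Van Mourik, Saad and Kabashima~\cite{MSK} averaged its
logarithm with the replica method, and their magnetization enumerator gives a
higher critical noise level. The logarithmic average has since been put on a
rigorous footing: Montanari~\cite{Montanari} proved the replica expression to
be a bound, and Giurgiu, Macris and Urbanke~\cite{GMU} proved equality for a
large class of ensembles with even check degree (see \cite{CKPZ} for related
inference problems).

The logarithm describes typical events only. Error exponents and search costs
depend on the fractional moments that lie between the two averages. These were
evaluated with replicas in \cite{KSNS,KNM,Kabashima}, and by the cavity method
in \cite{MoraRivoire}; the mathematical justification is left open in
\cite{Kabashima}. Recently Tavakoli~\cite{Tavakoli} studied the guessing moments
for dense random codes, and also gave an expression for Gallager's ensemble in
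terms of the average weight enumerator, through a theorem that assumes
concentration of the enumerator. Here we determine the moments of all orders
$0<\rho\le1$, with no assumption on concentration, replica symmetry, or the size
or parity of the degrees.

\section{Gallager code}

Fix integers $K,C\ge2$. Each of the $M$ bits has $C$ sockets. The $L=CM$ sockets
are divided uniformly at random into $L/K$ checks of $K$ sockets each, and
$M\to\infty$ through values for which $K$ divides $L$. This defines the parity
check matrix $\bfA$. We use the representation $(\{1,-1\},\times)$, so that a
component of the syndrome $\vz=\bfA\vn^o$ is the product of the true noise
$\vn^o$ over the sockets of a check. On the binary symmetric channel (BSC) with
flip probability $p\in(0,1/2)$, the components of $\vn^o$ are independent with
law
\[
P(n)=\frac{e^{Fn}}{2\cosh F},\qquad F=\frac12\ln\frac{1-p}{p}.
\]
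The magnetization is $m(\vn)=M^{-1}\sum_jn_j$, and $H(m)$ is the entropy, in
nats, of a sign with mean $m$.

The receiver knows that $\vn^o$ lies in the parity check set
$\cI_{\rm pc}=\{\vn:\bfA\vn=\vz\}$. Two counts describe the competition within
this set:
\begin{equation}
\cN=\#\{\vn\in\cI_{\rm pc}:m(\vn)=m(\vn^o)\},\qquad
G=\mbox{rank of $\vn^o$ in $\cI_{\rm pc}$}.
\end{equation}
The ranking is by decreasing magnetization, with ties broken by a fixed rule.
Both counts include $\vn^o$, so they are at least $1$. In the notation of
\cite{MSK}, $M^{-1}\ln(\cN-1)$ is the conditioned magnetization enumerator
$\cM_{\bfA,\vn^o}$ at $m(\vn^o)$.

Throughout, $0<\rho\le1$ and $\alpha=1+\rho$. The quantities to be calculated
are
\begin{align}
\Lambda(\rho,m)&=\lim_{M\to\infty}\frac1M
  \ln\E\left[\cN^\rho\mid m(\vn^o)=m_M\right],\label{Lam}\\
\psi(\rho,p)&=\lim_{M\to\infty}\frac1M\ln\E\left[G^\rho\right],\label{psi}
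\end{align}
where $\E$ averages over code and noise, and $m_M\to m\in(-1,1)$ is any sequence
of attainable magnetizations. The existence of the limits is part of the result.

\section{The statistical physics approach}

Sums over $k$ will always run over the \emph{even} integers $k\ge0$. Put
$c_k=\binom{\alpha}{k}$. Then $c_0=1$, and
\begin{equation}
c_k=\frac{\rho(1+\rho)}{k(k-1)}\prod_{j=1}^{k-2}\Big(1-\frac\rho j\Big)\ge0
\qquad(k\ge2).\label{ck}
\end{equation}
This sign is the reason for the restriction $\rho\le1$. For $|x|\le1$,
\begin{equation}
\tfrac12(1+x)^\alpha+\tfrac12(1-x)^\alpha=\sum_kc_kx^k\in[1,2].\label{series}
\end{equation}
Let $\cP$ be the set of probability laws on $[-1,1]$ that are invariant under a
change of sign. It is compact under weak convergence. For $\htpi\in\cP$, with
moments $y_k=\int\htx^kd\htpi$, define
\begin{align}
\|\htpi\|&=\Big(\sum_kc_k\,y_k^{K/(K-1)}\Big)^{(K-1)/K}\in[1,2],\\
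V(\htpi,h)&=\int\prod_{c=1}^Cd\htpi(\htx_c)
 \Big[\sum_{n=\pm1}e^{hn}\prod_{c=1}^C(1+n\htx_c)\Big]^\alpha,\\
\Phi(\htpi,h)&=\ln V(\htpi,h)-C\ln\|\htpi\|-\rho\,\frac CK\ln2 .
\end{align}
We use the same formulas for sign invariant positive measures of any mass.
Notice that $\Phi$ does not change when $\htpi$ is multiplied by a constant.

\begin{theorem}\label{main}
For all $K,C\ge2$ and $0<\rho\le1$, the limits (\ref{Lam}) and (\ref{psi})
exist, and
\begin{align}
\Lambda(\rho,m)&=\max_{\htpi\in\cP}\ \min_{h\in\mathbb R}\
 \big[\Phi(\htpi,h)-\alpha hm\big]-H(m),\label{LamF}\\
\psi(\rho,p)&=\max_{\htpi\in\cP}\ \Phi(\htpi,F/\alpha)-\ln(2\cosh F).\label{psiF}
\end{align}
For $\rho<1$, every maximizer and its field $h$ (the minimizer in (\ref{LamF}),
or $F/\alpha$ in (\ref{psiF})) solve the following saddle point equations. Let
$a_n=e^{hn}\prod_{c=1}^{C-1}(1+n\htx_c)$, and let $\pi$ be the law of
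$x=(a_+-a_-)/(a_++a_-)$ when $\htpi^{\otimes(C-1)}$ is reweighted by
$(a_++a_-)^\alpha$. Then $\htpi$ is the law of $\pm x_1\cdots x_{K-1}$, with a
uniform sign and independent $x_l\sim\pi$.
\end{theorem}

We deduce this from a statement that does not involve the bits at all. Give
each socket a spin $\sigma_i=\pm1$, and let $W(\sigma)\ge0$ be any weight that
is not identically zero. Write $\sigma_a=\prod_{i\in a}\sigma_i$, and let
$Z_{\vz}$ be the total weight of the configurations with $\sigma_a=z_a$ for all
checks $a$. With independent uniform signs $z_a$ and independent fields
$\htx_i\sim\htpi$, set
\begin{align}
X(W)&=\E\Big[\sum_\sigma W(\sigma)\prod_a(1+z_a\sigma_a)\Big]^\alpha
 =2^{\rho L/K}\,\E\sum_{\vz}Z_{\vz}^\alpha,\label{X}\\
U(W,\htpi)&=\E\Big[\sum_\sigma W(\sigma)\prod_{i=1}^L(1+\htx_i\sigma_i)\Big]^\alpha .
\end{align}

\begin{theorem}\label{general}
For fixed $K$ and $\rho$, uniformly in $W$,
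\[
\ln X(W)=\max_{\htpi\in\cP}\ \ln\frac{U(W,\htpi)}{\|\htpi\|^L}+o(L).
\]
\end{theorem}

The proof replaces checks by fields, as in the interpolation method
\cite{FLT,Montanari}. For the upper bound the fields are chosen along the way,
an idea taken from adaptive interpolation~\cite{BarbierMacris}. Correlations are
removed by pinning a few spins \cite{Montanari08,RT,CKPZ}. The usual pinning
lemma rests on the chain rule for the Shannon entropy and does not apply after
reweighting by $Z^\alpha$, so we first prove a replacement. That moments of
order above one should be replica symmetric is suggested by Talagrand's theorem
for the Sherrington--Kirkpatrick model~\cite{Talagrand}.

One observation is used repeatedly. Multiplying a weight by
$1+\htx\prod_{i\in I}\sigma_i$, where $\htx\in[-1,1]$ is independent and sign
invariant, multiplies the average of $Z^\alpha$ by a number in $[1,2]$. Here $Z$
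is the total weight, and the claim is (\ref{series}).

\subsection{Pinning}

A \emph{pin} is a factor $1+\tau\sigma_i$, with $i$ uniform among all $L$
sockets and $\tau$ a uniform sign. Multiply $W$ by $T$ independent pins, where
$T$ is Poisson with mean $\lambda$. Let $Z$ be the resulting total weight and
$\Bra\cdot\Ket$ the resulting Gibbs average, and put
\[
x_i=\Bra\sigma_i\Ket,\qquad \chi_{ij}=\Bra\sigma_i\sigma_j\Ket-x_ix_j,\qquad
\Delta=L^{-2}\sum_{i,j}\chi_{ij}^2 .
\]
We write $\E^*f=\E[Z^\alpha f]/\E[Z^\alpha]$. Outcomes with $Z=0$ do not
contribute.

\begin{lemma}\label{pin}
For every $W$ we have $\E^*\Delta\le16/(\rho\lambda)$.
\end{lemma}

\begin{proof}
Let $g$ and $g_2$ be the average factors by which one and two further pins
multiply $Z^\alpha$:
\[
g=\E_{i,\tau}(1+\tau x_i)^\alpha,\qquad
g_2=\E_{i,j,\tau,\tau'}\big[(1+\tau x_i)(1+\tau'x_j)+\tau\tau'\chi_{ij}\big]^\alpha .
\]
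On $[0,4]$ the second derivative of $b^\alpha$ is at least $\rho/4$. Hence
$b^\alpha\ge a^\alpha+\alpha a^\rho(b-a)+\rho(b-a)^2/8$ for $a,b\in[0,4]$. Take
$a=(1+\tau x_i)(1+\tau'x_j)$ and $b=a+\tau\tau'\chi_{ij}$. With
$\theta_i=\E_\tau[\tau(1+\tau x_i)^\rho]$ we obtain
\begin{equation}
g_2\ge g^2+\frac{\alpha}{L^2}\sum_{i,j}\chi_{ij}\theta_i\theta_j+\frac\rho8\Delta
\ge g^2+\frac\rho8\Delta,\label{conv}
\end{equation}
because a covariance matrix is positive semidefinite.

The Poisson identity $\E[Tf(T)]=\lambda\E f(T+1)$ gives
\[
\E^*T=\lambda\,\E^*g,\qquad
\E^*[T(T-1)]=\lambda\,\E^*[Tg]=\lambda^2\,\E^*g_2 .
\]
Since $g^2\ge2gT/\lambda-T^2/\lambda^2$, it follows that
\[
\E^*[g_2-g^2]\le\frac{\E^*T^2-\E^*[T(T-1)]}{\lambda^2}
=\frac{\E^*g}{\lambda}\le\frac2\lambda .
\]
Combine this with (\ref{conv}).\qed
\end{proof}

\subsection{Replacing checks by fields}

A \emph{block} consists of $KB$ distinct sockets. In a \emph{check block} they
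form $B$ checks, with factors $1+z_a\sigma_a$. In a \emph{$\htpi$-block} each
socket receives a factor $1+\htx_i\sigma_i$ with $\htx_i\sim\htpi$. For a
sequence $Q$ of even moments, write
\[
\kappa(Q)=\sum_kc_kQ_k^K\ge1,\qquad Q\cdot y=\sum_kc_kQ_ky_k\ge1 .
\]

\begin{lemma}\label{block}
Fix a nonzero weight and a set $R$ of at least $\eps L+KB$ sockets, and let
$Q_k=|R|^{-1}\sum_{i\in R}x_i^k$. Add a block on sockets drawn uniformly without
replacement from $R$. On average, $Z^\alpha$ is multiplied by $\kappa(Q)^B$ for a
check block and by $(Q\cdot y)^{KB}$ for a $\htpi$-block, up to an additive
error of at most $c\,(\Delta^{1/4}+1/L)$. The constant $c$ depends only on $K$,
$B$ and $\eps$.
\end{lemma}

\begin{proof}
Let $|f(\sigma)|\le1$, and let $b_i$ be the Gibbs covariance of $f$ and
$\sigma_i$. Two applications of the Cauchy--Schwarz inequality give
\[
\sum_ib_i^2={\rm Cov}\Big(f,\sum_ib_i\sigma_i\Big)
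\le\Big(\sum_{i,j}b_ib_j\chi_{ij}\Big)^{1/2}
\le\Big(L\sqrt\Delta\,\sum_ib_i^2\Big)^{1/2}.
\]
Thus $\sum_ib_i^2\le L\sqrt\Delta$, and the mean of $|b_i|$ over any set of at
least $\eps L$ sockets is at most $\eps^{-1/2}\Delta^{1/4}$. Apply this to the
sockets of the block in the order in which they are drawn. For any fixed
selection $I$ of the draws, we get
\[
\E\Big|\Big\Bra\prod_{i\in I}\sigma_i\Big\Ket-\prod_{i\in I}x_i\Big|
\le KB\,\eps^{-1/2}\Delta^{1/4}.
\]
The block multiplies $Z$ by a sum of at most $2^{KB}$ such Gibbs averages, with
coefficients in $[-1,1]$, and the $\alpha$-th power is Lipschitz on
$[0,2^{KB}]$. We may therefore replace every $\sigma_i$ in the block by $x_i$,
with an error $O(\Delta^{1/4})$. Drawing the sockets with replacement costs a
further $O(1/L)$. The factors are now independent. By (\ref{series}), a check
contributes $\kappa(Q)$ and a field contributes $Q\cdot y$.\qed
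\end{proof}

\begin{proof}[of Theorem~\ref{general}]
Even moments are non-negative. For odd as well as even $K$, H\"older's
inequality therefore gives
\begin{equation}
Q\cdot y\le\kappa(Q)^{1/K}\,\|\htpi\| .\label{holder}
\end{equation}
Equality holds when $y_k=Q_k^{K-1}$. These are the moments of an element of
$\cP$, namely the law of a randomly signed product of $K-1$ independent
variables with moments $Q$.

Fix $\eps\in(0,1/2)$. The set of moment sequences is compact, and both sides of
(\ref{holder}) are continuous in $Q$ since $\sum_kc_k<\infty$. Hence there are
$\htpi_1,\dots,\htpi_J\in\cP$, with moment sequences $y^1,\dots,y^J$, such that
\begin{equation}
\max_j\frac{Q\cdot y^j}{\|\htpi_j\|}\ge e^{-\eps}\kappa(Q)^{1/K}
\qquad\mbox{for all }Q.\label{net}
\end{equation}
Choose $B$ with $\ln(3J)\le\eps B$. Then choose $\lambda$ with
$c\,(16/(\rho\lambda))^{1/4}\le1/4$, where $c$ is the constant of
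Lemma~\ref{block}, and let $L\ge4c$. None of these choices depends on $W$.

Let $d=\lfloor(1-\eps)L/(KB)\rfloor$. For a list $\ell$ of at most $d$ block
types, place the blocks on disjoint, uniformly random sockets, add the pins
independently, and let $Y(\ell)=\E Z^\alpha$. The order of the list is
immaterial.

Suppose that $\ell$ has $d-1$ entries, and let $R$ be the set of sockets outside
its blocks. Lemma~\ref{pin} applies conditionally on the blocks. So
$\E^*\Delta\le16/(\rho\lambda)$, where $\E^*$ now includes the average over the
blocks, and the $\E^*$-average of the error in Lemma~\ref{block} is at most
$1/2$. Both main terms are at least $1$. Consequently
\[
\frac{Y(\ell,{\rm check})}{Y(\ell)\,\E^*\kappa(Q)^B}\in\Big[\frac12,\frac32\Big],
\qquad
\frac{Y(\ell,\htpi)}{Y(\ell)\,\E^*(Q\cdot y)^{KB}}\in\Big[\frac12,\frac32\Big].
\]
Now use (\ref{holder}) in one direction. In the other, use (\ref{net}) and bound
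the maximum over $j$ inside $\E^*$ by a sum. For every $\htpi\in\cP$ this gives
\begin{equation}
\frac13\,\frac{Y(\ell,\htpi)}{\|\htpi\|^{KB}}\ \le\ Y(\ell,{\rm check})\ \le\
3Je^{\eps KB}\max_j\frac{Y(\ell,\htpi_j)}{\|\htpi_j\|^{KB}} .\label{swap}
\end{equation}

Start from $d$ check blocks and apply either side of (\ref{swap}) $d$ times. The
logarithms of the prefactors add up to at most
$d\,(\ln(3J)+\eps KB)\le2\eps L$ in absolute value. Removing the pins changes
$\ln Y$ by at most $\ln\E\,2^T=\lambda$. Filling the at most $\eps L+KB$ unused
sockets, with checks or with fields, changes $\ln Y$ and the powers of the norms
by $O(\eps L+KB)$. Put $e_L=O(\eps L+KB+\lambda)$, with an absolute implied
constant.

The left side of (\ref{swap}) now yields
$X(W)\ge e^{-e_L}U(W,\htpi)/\|\htpi\|^L$ for every $\htpi$. The right side yields
integers $L_1+\dots+L_J=L$ for which
\[
X(W)\le e^{e_L}\,U'\big/\textstyle\prod_j\|\htpi_j\|^{L_j}.
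\]
Here $U'$ is defined like $U$, except that the sockets are divided uniformly at
random into groups of sizes $L_j$, and group $j$ receives fields with law
$\htpi_j$.

It remains to merge the $J$ laws into one. Let
$\nu=\sum_j(L_j/L)\,\htpi_j/\|\htpi_j\|$. Minkowski's inequality gives
$\|\nu\|\le1$. Expand $\nu^{\otimes L}$ and keep only the terms in which
$\htpi_j$ occurs $L_j$ times for each $j$. A multinomial law gives its own type
probability at least $(L+1)^{-J}$, so
\[
\frac{U(W,\nu)}{\|\nu\|^L}\ge U(W,\nu)
\ge(L+1)^{-J}\,\frac{U'}{\prod_j\|\htpi_j\|^{L_j}} .
\]
The left side is unchanged when $\nu$ is normalized to lie in $\cP$. Letting
$L\to\infty$ and then $\eps\to0$ completes the proof.\qed
\end{proof}

\subsection{Back to the code}

\begin{proof}[of Theorem~\ref{main}]
We take $W$ to vanish unless all $C$ sockets of each bit $j$ carry the same
value $n_j$, and regard it as a function of $\vn$.

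\emph{Formula (\ref{psiF}).} Let $W=\prod_jP(n_j)^{1/\alpha}$. Ar{\i}kan's
inequalities~\cite{Arikan} state that, for each $\bfA$,
\[
(1+M\ln2)^{-\rho}\sum_{\vz}Z_{\vz}^\alpha\le\E[G^\rho\mid\bfA]
\le\sum_{\vz}Z_{\vz}^\alpha .
\]
Moreover $U(W,\htpi)=[V(\htpi,F/\alpha)/(2\cosh F)]^M$. The formula follows from
(\ref{X}) and Theorem~\ref{general}.

\emph{Formula (\ref{LamF}).} Let $W$ be the indicator of $m(\vn)=m_M$. Then
$\sum_{\vz}Z_{\vz}^\alpha$ is the sum of $\cN^\rho$ over the $e^{MH(m)+o(M)}$
noise vectors of that magnetization. To evaluate $U$, let $\phi_j(n)$ be the
product of the $C$ field factors at bit $j$, and put
$f_j=\sum_ne^{hn}\phi_j(n)$. Given the fields, let $q$ be the probability that
independent signs with laws $e^{hn}\phi_j(n)/f_j$ have magnetization $m_M$. For
every $h$,
\[
U(W,\htpi)=V(\htpi,h)^Me^{-\alpha Mhm_M}\,\tilde\E\,q^\alpha,
\]
where $\tilde\E$ reweights the fields by $\prod_jf_j^\alpha$. After averaging
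with $\tilde\E$, the signs are independent and identically distributed, with
mean $\alpha^{-1}\partial_h\ln V$.

The second derivative $\partial_h^2\ln V$ is at least $\alpha$ times the variance
of one such sign, and so is positive. Also $1\le V/(2\cosh h)^\alpha\le2^C$.
Hence $\ln V-\alpha hm_M$ has a unique minimizer, which is bounded uniformly in
$\htpi$ and locally uniformly in $m_M$. At this minimizer the mean of the signs
is $m_M$, so $\tilde\E q\ge1/(M+1)$. By Jensen's inequality,
$(M+1)^{-\alpha}\le\tilde\E q^\alpha\le1$. Theorem~\ref{general} now gives
(\ref{LamF}), locally uniformly in $m$, and $\Lambda$ is continuous in $m$.

\emph{Saddle point equations.} Let $\htpi$ be a maximizer, and let $Q$ be the
even moments of the associated $\pi$. Let $\nu\in\cP$ have moments $Q_k^{K-1}$,
and put $u_k=y_k^{1/(K-1)}$. The right derivative of $\Phi(\htpi+t\nu,h)$ at
$t=0$ is
\[
C\,\frac{\sum_kc_kQ_k^K}{\sum_kc_kQ_ku_k^{K-1}}
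-C\,\frac{\sum_kc_ku_kQ_k^{K-1}}{\sum_kc_ku_k^K}.
\]
It cannot be positive. (In (\ref{LamF}) the minimizer $h$ is unique, so its
variation does not contribute to first order.) Therefore
\[
\Big(\sum_kc_kQ_k^K\Big)\Big(\sum_kc_ku_k^K\Big)\le
\Big(\sum_kc_kQ_ku_k^{K-1}\Big)\Big(\sum_kc_ku_kQ_k^{K-1}\Big).
\]
H\"older's inequality, applied to each factor on the right, gives the opposite
inequality, so equality holds in both applications. For $\rho<1$ all $c_k$ are
positive, and $Q_0=u_0=1$. Hence $Q_k=u_k$ for all $k$, that is,
$\htpi=\nu$.\qed
\end{proof}

\section{Qualitative picture}

Two trial laws can be evaluated at once. The law concentrated on $\pm1$
represents the correct solution, and gives the value $0$ in both formulas. The
law concentrated on $0$ gives $\Lambda\ge\rho\,[H(m)-(C/K)\ln2]$, the value for a
dense random code with the same number of checks. The effect of finite degrees
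is carried by the laws in between.

At a saddle point, the gauge transformation replaces $\htpi(\htx)$ by
$(1+\htx)\htpi(\htx)$, and likewise for the symmetrized $\pi$. It turns
(\ref{psiF}) into the replica symmetric expression of \cite{KSNS,Kabashima},
with Gallager's auxiliary parameter equal to $1/(1+\rho)$. Those papers leave
the true noise out of the sum. Here it is included, and the saddle point that
counts is the one with the largest value.

The moments are related to the decoding schemes as follows.
\begin{itemize}
\item{\bf Typical pairs decoding} asks whether $\cN>1$. At $\rho=1$ only $y_2$
matters, and $V=2\cosh(2h)(1+y_2)^C+2(1-y_2)^C$. The first moment of $\cN$ is the
quantity that Aji et al.~\cite{Aji} evaluate through the weight enumerator.
\item{\bf MAP, list and guessing decoders} go through $\cI_{\rm pc}$ in the order
defining $G$. MAP decoding fails when $G>1$, an optimal list of size $e^{rM}$
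fails when $G>e^{rM}$, and $\psi$ is the exponent of the $\rho$-th moment of the
number of guesses.
\item{\bf Additional dense checks} select one element of the list. For this
scheme $\psi$ plays the part of Gallager's function $E_0$~\cite{Gallager65}, as
shown in the next section.
\end{itemize}

The quenched calculation sits at the other end, $\rho\to0$. Write
$\cB(\rho,\htpi)$ for the function maximized in (\ref{psiF}), so that
$\cB(0,\htpi)=0$. With $\phi(n)=\prod_{c=1}^C(1+n\htx_c)$ and
$f=\sum_nP(n)\phi(n)$, its derivative in $\rho$ at $0$ is
\begin{equation}
S(\htpi)=H(1-2p)+\E[f\ln f]-\frac CK\ln2
-\frac{C(K-1)}K\sum_{k\ge2}\frac{y_k^{K/(K-1)}}{k(k-1)} .\label{S}
\end{equation}
At a saddle point this is the quenched entropy of \cite{MSK} at Nishimori's
condition, written without the gauge transformation.

\begin{proposition}\label{small}
The limit $s(p)=\lim M^{-1}H(\vn^o\mid\bfA,\vz)$ of the conditional entropy
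exists and equals $\max_\htpi S(\htpi)$. As $\rho\to0$,
\[
\Lambda(\rho,1-2p)=\rho s+O(\rho^2),\qquad
\psi(\rho,p)=\rho s+\tfrac12v\rho^2+o(\rho^2),
\]
where $v=\max\{\partial_\rho^2\cB(0,\htpi):S(\htpi)=s\}$. If $s>0$, then $v>0$.
\end{proposition}

The value of $s$ is the known replica formula \cite{MSK,Montanari,GMU}. We derive
it here to identify the end point of the family.

\begin{proof}
Let $\iota$ be minus the logarithm of the posterior probability of $\vn^o$. As a
sum over codewords $\vt$,
\begin{equation}
\iota=\ln\sum_{\vt}\exp\Big[F\sum_jn^o_j(t_j-1)\Big].\label{iota}
\end{equation}
Both $\cN$ and $G$ are at most $e^\iota$. Flipping one noise component changes
$\iota$ by at most $4F$. The mean $H_\bfA=\E[\iota\mid\bfA]$ is $MH(1-2p)$ minus
the entropy of the syndrome of that code. Exchanging two sockets affects at most
two checks, and so changes $H_\bfA$ by at most $2\ln2$. The bounded difference
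inequalities for independent variables and for random
permutations~\cite{McDiarmid} give
\[
\E e^{\rho\iota}\le\exp(\rho\,\E H_\bfA+c'\rho^2M),
\]
with $c'$ independent of $M$ and $\rho$. The probability of exactly
$\lfloor pM\rfloor$ flips is only polynomially small. Hence both
$\Lambda(\rho,1-2p)$ and $\psi(\rho,p)$ are at most
$\rho\liminf\E H_\bfA/M+c'\rho^2$.

Conversely, given $\bfA$, $\vz$ and $m(\vn^o)$, the noise is uniform on $\cN$
vectors with distinct ranks. Thus
\begin{equation}
\E H_\bfA-\ln(M+1)\le\E\ln\cN\le\E\ln G+1 .\label{ent}
\end{equation}
By Jensen's inequality and the locally uniform convergence in (\ref{LamF}), both
exponents are at least $\rho\limsup\E H_\bfA/M$. Letting $\rho\to0$ shows that $s$
exists and that both exponents are $\rho s+O(\rho^2)$.

By (\ref{ck}), the first two $\rho$-derivatives of $c_k$ are
$O(k^{-2}\ln^2k)$ on $[0,1]$. Those of the integrand of $V(\htpi,F/\alpha)$ are
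$O(f(1+\ln^2f))$. So $\partial_\rho^2\cB$ is jointly continuous on
$[0,1]\times\cP$, and uniformly in $\htpi$,
\[
\cB(\rho,\htpi)=\rho S(\htpi)+\tfrac12\rho^2\partial_\rho^2\cB(0,\htpi)+o(\rho^2).
\]
By compactness, the maximizers of $\cB$ accumulate at maximizers of $S$ as
$\rho\to0$. This gives $s=\max S$ and the expansion of $\psi$.

Finally let $s>0$, and let $\htpi$ maximize $S$. This law is not concentrated on
$\pm1$, since that would give $S=0$. Keep it fixed and regard (\ref{S}) as a
function of $p$. It is symmetric about $p=1/2$, and its second derivative is
$-\E[\phi(1)\phi(-1)/f]/(p(1-p))<0$. Its slope at $p$ is therefore positive, and
$s(p+t)\ge s(p)+at$ for some $a>0$ and all small $t>0$. Changing the noise level
to $p+t$ costs a relative entropy of at most $bt^2$ per bit, for some $b>0$. By
Jensen's inequality and (\ref{ent}),
$\psi(\rho,p)\ge\rho s(p+t)-bt^2$. The choice $t=a\rho/(2b)$ gives
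$v\ge a^2/(2b)$.\qed
\end{proof}

\section{Critical noise level - results}

Each moment has its own critical noise level, at which it starts to grow
exponentially. Define
\[
p_c(\rho)=\inf\{p:\Lambda(\rho,1-2p)>0\},\qquad p_c=\inf\{p:s(p)>0\}.
\]
Theorem~\ref{main} determines $p_c(\rho)$, and $p_c(1)$ is the weight enumerator
criterion of \cite{Aji}. The next result shows that the whole gap between this
criterion and the decoding threshold is closed by lowering the order of the
moment.

\begin{theorem}\label{thr}
Let $3\le C<K$. Then $p_c(\rho)$ is non-increasing in $\rho$ and tends to $p_c$
as $\rho\to0$. For $p<p_c$ the probabilities of $\cN>1$ and of $G>1$ tend to
zero.
\end{theorem}

\begin{proof}
Monotonicity holds because $\cN\ge1$, and $p_c(\rho)\le p_c$ because
$\Lambda\ge\rho s$. For the rest we use the large distance of the code, in the
spirit of \cite{TZ}. Write $|\vt|$ for the number of components equal to $-1$.

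Light codewords are rare, as Gallager showed~\cite{Gallager63}. Indeed, a word
of weight $w\le M/2$ is a codeword only if its $Cw$ sockets can be paired off
within checks. This has probability at most
$(Cw)^{Cw/2}(K/(L-Cw))^{Cw/2}\le(2Kw/M)^{Cw/2}$. The mean number of codewords of
weight $w$ is therefore at most $[e(2K)^{C/2}(w/M)^{C/2-1}]^w$. For small
$\delta>0$ the sum over $1\le w\le\delta M$ tends to zero. We also take $\delta$
small enough that every code in the ensemble has a heavier word, which is
possible as $C<K$.

With componentwise products, define the gap
\[
\Gamma(\vn)=\min\{|\vn\vt|-|\vn|:\ \vt\mbox{ a codeword},\ |\vt|>\delta M\}.
\]
Fix $p_1<p'<p_c$, put $\eta_0=p'-p_1$, and let $p\le p_1$. From noise $\vn$ at
level $p$, obtain noise $\vn'$ at level $p'$ by flipping each $+1$ independently
with probability $\eta=(p'-p)/(1-p)\ge\eta_0$. The word $\vt$ that attains
$\Gamma(\vn)$ has $(|\vt|+\Gamma(\vn))/2$ positions with $t_j=-1$ and $n_j=1$. A
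flip at one of them lowers $|\vn\vt|-|\vn|$ by $2$, and other flips leave it
unchanged. So
\[
\E[\Gamma(\vn')\mid\bfA,\vn]\le(1-\eta)\Gamma(\vn)-\eta\delta M .
\]
Let $F'$ be the value of $F$ at $p'$. By (\ref{iota}),
$\iota(\vn')\ge-2F'\Gamma(\vn')$, whence
\[
H_\bfA(p')\ge2F'\big(\eta\delta M-(1-\eta)\E[\Gamma(\vn)\mid\bfA]\big).
\]
Since $s(p')=0$, the bounded difference inequality gives
$H_\bfA(p')\le F'\eta_0\delta M$ outside an exponentially unlikely set of codes.
For all other codes, $\E[\Gamma(\vn)\mid\bfA]\ge\eta_0\delta M/2$. One noise
component changes $\Gamma$ by at most $2$. The same inequality thus gives
$\Pr(\Gamma\le0)\le e^{-c''M}$ for large $M$, with $c''>0$ independent of
$p\le p_1$.

When $\Gamma>0$, neither $\cN-1$ nor $G-1$ exceeds the number of light
codewords. This proves the last assertion of the theorem. Since always
$\cN\le2^M$, it also gives
\[
\E\big[\cN^\rho\ \big|\ |\vn^o|=\lfloor pM\rfloor\big]
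\le1+o(1)+M^{O(1)}\,2^{\rho M}e^{-c''M}.
\]
So $p_c(\rho)\ge p_1$ whenever $\rho\ln2<c''$, and $p_1<p_c$ was arbitrary.\qed
\end{proof}

For orientation, Table~\ref{tab} shows published estimates of the two ends of
the family.

\begin{table}
\caption{Estimates of the end points of $p_c(\rho)$, quoted from \cite{MSK}.}
\label{tab}
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
$(K,C)$ & $(6,3)$ & $(5,3)$ & $(6,4)$ & $(4,3)$\\ \hline
$\rho=1$ (weight enumerator) & 0.0915 & 0.129 & 0.170 & 0.205\\ \hline
$\rho\to0$ (magnetization enumerator) & 0.0998 & 0.1365 & 0.1725 & 0.2095\\ \hline
\end{tabular}
\end{table}

We now turn from thresholds to error exponents. Add $\lceil rM/\ln2\rceil$
independent, uniformly random parity checks to the Gallager code, and let
$P_M(r)$ be the average MAP error probability of the resulting ensemble. Fix $p$
and drop it from the notation. The function $\psi$ is a limit of convex
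functions of $\rho$, so it is differentiable outside a countable set. Put
$\psi(0)=0$ and
\begin{equation}
E(r)=\max_{0\le\rho\le1}\,[\rho r-\psi(\rho)] .
\end{equation}

\begin{theorem}\label{rel}
Let $K,C\ge2$.
\begin{enumerate}
\item[a)] For all $r\ge0$, both $P_M(r)$ and $\Pr(G>e^{rM})$ are at most
$e^{-ME(r)+o(M)}$.
\item[b)] Suppose that $r=\psi'(\rho)>0$ at a point of differentiability
$\rho\in(0,1)$. Then $P_M(r)=e^{-ME(r)+o(M)}$, and the same holds for
$\Pr(G>e^{r_MM})$ along some sequence $r_M\to r$. The formula for $P_M(r)$ also
holds when $r\ge\psi'(1-)>0$.
\item[c)] Suppose that $s>0$. As $r\downarrow s$, the lower and upper limits in
$M$ of $-M^{-1}\ln P_M(r)$ and of $-M^{-1}\ln\Pr(G>e^{rM})$ are all
\[
(1+o(1))\,\frac{(r-s)^2}{2v},
\]
with $v$ as in Proposition~\ref{small}. No differentiability is assumed here.
\end{enumerate}
\end{theorem}

\begin{proof}
An error occurs when one of the $G-1$ vectors preceding $\vn^o$ passes the new
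checks. These events are pairwise independent, since two distinct nonzero binary
vectors are linearly independent. Their expected number is
$\xi=(G-1)2^{-\lceil rM/\ln2\rceil}$. The first and second moment bounds give
\begin{equation}
\tfrac12\,\E\min(1,\xi)\le P_M(r)\le\E\min(1,\xi).\label{sandwich}
\end{equation}
Part a) follows from $\min(1,\xi)\le\xi^\rho$ and Markov's inequality.

Let $\psi$ be differentiable at $\rho\in(0,1)$, and reweight code and noise by
$G^\rho$. The Chernoff bounds from neighbouring values of $\rho$ show that
$M^{-1}\ln G$ converges to $\psi'(\rho)$ in probability under the new law.
Undoing the reweighting gives, for every $t>0$,
\begin{equation}
\Pr\big(|M^{-1}\ln G-\psi'(\rho)|\le t\big)
\ge e^{-M[\rho\psi'(\rho)-\psi(\rho)+t+o(1)]}.\label{tilt}
\end{equation}
By convexity, $\rho\psi'(\rho)-\psi(\rho)=E(\psi'(\rho))$. Together with
(\ref{sandwich}), letting $t\to0$ slowly proves the first two claims of b). If
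$r\ge\psi'(1-)>0$, use (\ref{tilt}) at points of differentiability
$\rho\uparrow1$. The resulting upper bounds on the exponent are
$\rho\psi'(\rho)-\psi(\rho)+r-\psi'(\rho)$, and they tend to $r-\psi(1)=E(r)$.

For c), Proposition~\ref{small} and convexity give
$E(r)=(1+o(1))(r-s)^2/(2v)$, and $\psi'(\rho)=s+v\rho+o(\rho)$ wherever the
derivative exists. Part a) supplies one bound. For the other, fix $t'>0$ and pick
a point of differentiability $\rho$ between $(1+t')(r-s)/v$ and
$(1+2t')(r-s)/v$. When $r$ is close to $s$ we have $\psi'(\rho)>r$. So
(\ref{sandwich}) and (\ref{tilt}) bound both exponents from above by
$\rho\psi'(\rho)-\psi(\rho)=\frac12v\rho^2+o(\rho^2)$. Now let $t'\to0$.\qed
\end{proof}

The additional checks move the critical point to $s(p)=r$. Part c) gives the
exact leading behaviour of the reliability at this point, for any $r>0$, however
small, that equals $s(p)$ at some noise level.

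\section{Conclusions}

The weight enumerator and the magnetization enumerator are the two ends of one
family of moments, and we have proved that this family is replica symmetric for
every regular Gallager ensemble. The resulting formula determines the critical
noise level of each moment, the guessing exponent, and the error exponents of
Theorem~\ref{rel}. Theorem~\ref{general} places no condition on the weight $W$.
It therefore also reduces irregular bit degrees, or noise with memory, to a
problem with independent fields.

Some questions remain open. The moments are averages over the ensemble, and we
have not shown that a typical single code has the same exponents. The enumerator
is evaluated only at the magnetization of the true noise. Where $\psi'$ jumps,
the intermediate values of $r$ receive only the bounds of Theorem~\ref{rel}. In
particular, the exponent predicted in \cite{KSNS,MoraRivoire} for unique decoding
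of an expurgated code without additional checks is not proved here. It belongs
to a saddle point that lies below the correct solution, and so does not appear
in the maximum (\ref{psiF}).

\end{document}
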